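\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PsAut}{\mathrm{PsAut}}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\ol}{\overline}
\renewcommand{\emptyset}{\varnothing}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
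\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The cone conjecture descends under finite quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Morrison--Kawamata cone conjecture passes from a klt Calabi--Yau pair to all of its finite quotients, and from the algebraic closure of a perfect field to the field itself, with no hypothesis on the shape of the cones. The main step is a pigeonhole argument based on Looijenga's Siegel property.

This gives a short proof of Gachet's theorem on finite quotients of products of abelian varieties, primitive symplectic varieties and rational surface pairs, in which well-clipped cones, reflection groups and Jordan algebras play no part. For pairs that are not klt Calabi--Yau, descent still holds when the order of the group is invertible in the ground field, and an example shows that it can fail otherwise.
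\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The nef and movable cones of a finite quotient $X/G$ are linear slices of those of $X$. When a cone is covered by the translates of one polyhedral cone, a slice is covered by polyhedral pieces. What has to be understood is why these pieces should be finite in number up to the symmetries of $X/G$. We use the formulation of the cone conjecture adopted in \cite{Gac}.

\begin{definition}
A \emph{pair} $(X,\Delta)$ over a perfect field $k$ consists of a normal projective variety $X$, geometrically integral and geometrically $\Q$-factorial, and an effective $\Q$-divisor $\Delta$. It is \emph{Calabi--Yau} if $K_X+\Delta\equiv 0$. For a finite group $G$ of automorphisms of $(X,\Delta)$, the \emph{quotient pair} $(X/G,\Delta_G)$ is defined by requiring that $K_{X/G}+\Delta_G$ pull back to $K_X+\Delta$.
\end{definition}

Write $\PsAut(X,\Delta)$ for the group of birational self-maps of $X$ that are isomorphisms in codimension one and preserve $\Delta$. For a cone $\cC$, write $\cC^+$ for the convex hull of the rational points of $\ol{\cC}$.

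\begin{conjecture}[Morrison, Kawamata, Totaro]\label{conj}
For a klt Calabi--Yau pair $(X,\Delta)$, both of the following actions have a rational polyhedral fundamental domain:
\begin{enumerate}
\item (movable cone conjecture) that of the image of $\PsAut(X,\Delta)$ in $\GL(N^1(X))$ on $\Mov^+(X)$;
\item (nef cone conjecture) that of the image of $\Aut(X,\Delta)$ in $\GL(N^1(X))$ on $\Nef^+(X)$.
\end{enumerate}
\end{conjecture}

Both statements make sense for any pair, and Gachet raised the following problem.

\begin{question}[{\cite[Question 1.3]{Gac}}]\label{question}
If a complex pair satisfies the movable cone conjecture, do all of its finite quotient pairs satisfy it?
\end{question}

\subsection{Main results}
Our purpose is to give a short proof of the main result of \cite{Gac}.

\begin{theorem}[{\cite[Theorem 1.4]{Gac}}]\label{thm-products}
Consider a complex klt Calabi--Yau pair of the form
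$$(X,\Delta)=(A,0)\times\prod_{i=1}^r (Y_i,0)\times\prod_{j=1}^s (S_j,\Delta_j).$$
Here $A$ is an abelian variety; the $Y_i$ are primitive symplectic varieties with canonical singularities, each satisfying $b_2(Y_i)\ge 5$ or $\dim Y_i=2$; and the $(S_j,\Delta_j)$ are klt Calabi--Yau pairs on smooth rational surfaces. Let $G<\Aut(X,\Delta)$ be finite. Then $(X/G,\Delta_G)$ satisfies the movable cone conjecture. Its small $\Q$-factorial modifications form finitely many isomorphism classes of pairs, and all of them satisfy the nef cone conjecture.
\end{theorem}

In \cite{Gac}, this is derived from a descent theorem \cite[Theorem 1.6]{Gac} for pairs whose movable cone is \emph{well-clipped}, that is, cut out of a self-dual homogeneous cone by the mirrors of suitable integral reflections. We remove that assumption, and so answer Question \ref{question} affirmatively.

\begin{theorem}\label{thm-main}
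Let $(X,\Delta)$ be a pair over a perfect field $k$, with base change $(\ol X,\ol\Delta)$ to $\ol k$, and let $G<\Aut_k(X,\Delta)$ be finite. Assume that $(\ol X,\ol\Delta)$ is klt Calabi--Yau, or that $|G|$ is invertible in $k$. If $(\ol X,\ol\Delta)$ satisfies the movable (respectively nef) cone conjecture, then so does $(X/G,\Delta_G)$.
\end{theorem}

This contains \cite[Theorem 1.6]{Gac} for all pairs in characteristic zero, and for all pairs in the scope of Conjecture \ref{conj} in every characteristic. It therefore also gives the application to torsors over abelian varieties \cite[Corollary 1.7]{Gac}. The wording of \cite[Theorem 1.6]{Gac} allows one further case, where the pair is not klt Calabi--Yau and the characteristic divides $|G|$. In that case the statement is false, by Example \ref{example}.

The convex geometry behind both theorems is the next statement, whose proof takes a few lines. We write $C_\Gamma(G)$ for the group of elements of $\Gamma$ that commute with every element of $G$.

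\begin{theorem}\label{thm-convex}
Let $\cC$ be an open convex cone containing no line in $V=V_\Z\otimes\R$. Let $\Gamma$ and $G$ be subgroups of $\GL(V_\Z)$ preserving $\cC$, with $G$ finite. If $\Gamma$ has a rational polyhedral fundamental domain on $\cC^+$, then the image of $C_\Gamma(G)$ in $\GL(V^G)$ has one on $(\cC\cap V^G)^+$.
\end{theorem}

The reason is that if a translate $\gamma\Pi$ of the fundamental domain meets $\cC\cap V^G$, then $\gamma^{-1}G\gamma$ fixes a point of $\Pi\cap\cC$. Only finitely many integral automorphisms of $\cC$ do so, and this leaves finitely many choices for $\gamma$ modulo $C_\Gamma(G)$.

\subsection{Relationship with previous work}
Descent results for particular varieties are due to Oguiso--Sakurai \cite{OS}, Pacienza--Sarti \cite{PaS} and Monti--Quedo \cite{MQ}, and, over non-closed fields, to Bright--Logan--van Luijk \cite{BLvL} and F.~Xu \cite{XuF}, among others. The only earlier proof of Theorem \ref{thm-products} that we know is Gachet's, and we keep her plan of letting the centralizer act on the invariant cone.

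Gachet proves Theorem \ref{thm-convex} for well-clipped cones \cite[Theorem 1.8]{Gac}. Her argument uses the Koecher--Vinberg theory of Jordan algebras, the folding of reflection groups, reduction theory for arithmetic groups, and a finiteness theorem of Borel and Harish-Chandra. To reach Theorem \ref{thm-products}, she also uses the explicit shape of the movable cone of each factor, equivariant terminalizations, and bounds on the squares of wall divisors. None of these appears below. We retain Looijenga's results \cite{Loo}, the minimal model program for big divisors, and the statements of the cone conjecture for the factors \cite{PS,Tot,LMP}.

We do add one step. A pseudo-automorphism that commutes with $G$ on $N^1(X)$ need not descend to $X/G$, a point that is passed over in the proof of \cite[Theorem 5.1]{Gac}. Lemma \ref{lem-lift} deals with it, using textbook facts on algebraic groups.

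The pigeonhole argument is modelled on the one showing that centralizers in CAT(0) groups act cocompactly on minimal sets; see Ruane \cite{Rua}. Cattaneo--Fu \cite{CF} used Looijenga's theory in a related way, to obtain finiteness of conjugacy classes of finite subgroups. Section \ref{sec-tiled} is a streamlined account of known ideas. Tiled pairs are close to the Morrison--Kawamata dream spaces of \cite{CLLZ}, and versions of Lemmas \ref{lem-tiled} and \ref{lem-contraction} occur in \cite[Proposition 4.11]{Wan}, \cite[Lemma 3.4]{Tot}, \cite[Theorem 1.5, Proposition 1.6]{GLSW} and \cite{XuF}.

\subsection{Limitations and future directions}
Our method says nothing about the shape of the invariant cone. In particular, we neither use nor reprove the auxiliary assertion of \cite[Theorem 1.8]{Gac} that invariant slices of well-clipped cones are well-clipped. On the other hand, the proof of Theorem \ref{thm-products} accepts as an extra factor any tiled pair with $h^1(\cO)=0$, so it will extend with each new case of the conjecture for Calabi--Yau varieties.

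\section{Preliminaries}

We denote by $N^1(X)$ the real N\'eron--Severi space. A $\Q$-divisor is \emph{movable} if some multiple has base locus of codimension at least two. The classes of such divisors span a cone with closure $\Mov(X)$ and interior $\Mov^\circ(X)$, which contains no line. Pseudo-automorphisms act on $N^1(X)$ by pushforward, preserving this cone and the lattice of Weil divisor classes.

In \cite{Gac}, the groups in Conjecture \ref{conj} are only required to preserve the support of $\Delta$. Ours have finite index in those, so the two conventions give equivalent conjectures by Corollary \ref{cor-loo}.

\subsection{Actions of polyhedral type}
Let $\cC\subset V=V_\Z\otimes\R$ be a non-empty open convex cone containing no line. Let $\Aut(\cC,V_\Z)$ be its stabilizer in $\GL(V_\Z)$. A group acting on $V$ through $\Aut(\cC,V_\Z)$ is \emph{of polyhedral type on} $\cC$ if its image has a rational polyhedral fundamental domain on $\cC^+$. For $\Sigma\subset V$ and a group $G$ acting on $V$, put $\Sigma^G=\Sigma\cap V^G$.

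\begin{theorem}[Looijenga]\label{thm-loo}
Let $\Pi,\Pi'\subset\ol\cC$ be rational polyhedral cones.
\begin{enumerate}
\item (Siegel property) Only finitely many $\gamma\in\Aut(\cC,V_\Z)$ satisfy $\gamma\Pi\cap\Pi'\cap\cC\ne\emptyset$.
\item If $\Gamma<\Aut(\cC,V_\Z)$ and $\Gamma\cdot\Pi\supset\cC$, then $\Gamma$ is of polyhedral type on $\cC$.
\end{enumerate}
\end{theorem}

Item (1) is \cite[Theorem 3.8]{Loo}, applied to the faces of $\Pi$ and $\Pi'$ that meet $\cC$. Item (2) is \cite[Proposition-Definition 4.1 and Application 4.14]{Loo}.

\begin{corollary}\label{cor-loo}
Let $\Gamma<\Aut(\cC,V_\Z)$. Suppose that the $\Gamma$-translates of finitely many rational polyhedral cones in $\ol\cC$ cover a dense subset of $\cC$. Then they cover $\cC$, and $\Gamma$ is of polyhedral type and finitely generated.
\end{corollary}

\begin{proof}
Each point of $\cC$ is interior to a rational polyhedral cone in $\ol\cC$. By the Siegel property, the translates are therefore locally finite in $\cC$. Their union meets $\cC$ in a closed dense subset, so it contains $\cC$. Theorem \ref{thm-loo} (2) now applies to the sum $\Pi$ of the given cones.

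Let $\Gamma'$ be generated by the finitely many $\gamma\in\Gamma$ with $\gamma\Pi\cap\Pi\cap\cC\neq\emptyset$. Then $\Gamma'\cdot\Pi$ and $(\Gamma\setminus\Gamma')\cdot\Pi$ divide the connected set $\cC$ into two disjoint closed subsets, so $\Gamma'=\Gamma$.
\end{proof}

\subsection{Facts from birational geometry}\label{sec-mmp}
Let $(X,\Delta)$ be a complex klt Calabi--Yau pair. A \emph{small $\Q$-factorial modification}, or SQM, is a normal $\Q$-factorial projective variety $X'$ together with a birational map $X\dashrightarrow X'$ that is an isomorphism in codimension one. We identify divisors on $X$ and $X'$, and $N^1(X')$ with $N^1(X)$. The pair $(X',\Delta)$ is again klt Calabi--Yau.

The group $\PsAut(X,\Delta)$ acts on the SQMs by changing the map, with $\Nef(\gamma X')=\gamma\Nef(X')$. The stabilizer of $X'$ is $\Aut(X',\Delta)$, and the orbits correspond to the isomorphism classes of the pairs $(X',\Delta)$.

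\begin{theorem}\label{thm-mmp}
A big movable $\Q$-divisor $D$ on $X$ is nef on some SQM. If it is nef on an SQM $X'$, then the map from $X'$ to the Proj of the section ring of $D$ is a morphism.
\end{theorem}

For the first claim, take $D$ effective and use a log terminal model of $(X,\Delta+\varepsilon D)$, which exists by \cite[Theorem 1.2]{BCHM}. No divisor is contracted because $D$ is movable. The second claim is the basepoint-free theorem \cite[Theorem 3.3]{KM}.

It follows that the union of the ample cones of the SQMs is dense in $\Mov^\circ(X)$. It also follows that a $\Q$-divisor which is ample on one SQM is nef on no other, since a small projective birational morphism onto a $\Q$-factorial variety is an isomorphism.

\subsection{Quotients and numerically trivial automorphisms}\label{sec-setup}
Let $(X,\Delta)$ be a pair over a perfect field $k$, let $G<\Aut_k(X,\Delta)$ be finite, and let $p\colon\ol X\to X/G$ be the natural map. The profinite group
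$$\Theta=G\times\Gal(\ol k/k)$$
acts on $\ol X$. Every divisor and every rational map is defined over a finite extension of $k$. Hence $\Theta$ acts on $N^1(\ol X)$ through a finite group, and on $\PsAut(\ol X,\ol\Delta)$, by conjugation, with open stabilizers.

\begin{lemma}\label{lem-slice}
The map $p^*$ identifies $N^1(X/G)$, $\Mov^\circ(X/G)$ and $\Amp(X/G)$ with the $\Theta$-invariant parts of $N^1(\ol X)$, $\Mov^\circ(\ol X)$ and $\Amp(\ol X)$. Every $\Theta$-invariant (pseudo-)automorphism of $(\ol X,\ol\Delta)$ descends to one of $(X/G,\Delta_G)$.
\end{lemma}

\begin{proof}
The map $p^*$ is injective, and preserves movability and ampleness. The sum of the $\Theta$-conjugates of a divisor $D$ on $\ol X$ is $p^*D'$ for a $\Q$-divisor $D'$. If $D$ is movable or ample, then so is $D'$, as one sees by taking norms of sections. Averaging over $\Theta$ gives the first claim. An invariant (pseudo-)automorphism is defined over $k$ and commutes with $G$, so it descends. It preserves $\Delta$ and the ramification divisor, so the induced map preserves $\Delta_G$.
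\end{proof}

The next lemma is standard. For its last claim in characteristic zero, see \cite{XuJ}.

\begin{lemma}\label{lem-kernel}
The kernel $K$ of $\PsAut(\ol X,\ol\Delta)\to\GL(N^1(\ol X))$ is the group of $\ol k$-points of a smooth $k$-group of finite type. Conjugation by any $\phi\in\PsAut(\ol X,\ol\Delta)$ induces an algebraic automorphism of the identity component $K^\circ$. If $(\ol X,\ol\Delta)$ is klt Calabi--Yau, then $K^\circ$ is an abelian variety.
\end{lemma}

\begin{proof}
The elements of $K$ preserve an ample class. They are thus biregular, and their graphs have the same Hilbert polynomial. So $K$ is a closed, Galois-stable subgroup of finite type of the automorphism group scheme, and we give it its reduced structure.

Consider the rational map $K^\circ\times\ol X\dashrightarrow\ol X$ given by $(a,x)\mapsto\phi a\phi^{-1}(x)$. Over a dense open subset of $K^\circ$, the closure of its graph is flat, and its fibres are the graphs of the automorphisms $\phi a\phi^{-1}\in K$. The homomorphism $a\mapsto\phi a\phi^{-1}$ is therefore a morphism on that open subset, and hence on $K^\circ$.

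If $K^\circ$ is not an abelian variety, it contains $\mathbb G_a$ or $\mathbb G_m$. By Rosenlicht's cross-section theorem \cite[Theorem 3]{Pop}, a dense open subset of $\ol X$ is then a product $L\times B$, where $L$ is $\mathbb A^1$ or $\mathbb A^1\setminus\{0\}$ and the curves $L\times\{b\}$ are orbits. After shrinking $B$, this subset is smooth and disjoint from $\ol\Delta$, and its inclusion extends to a morphism $\mu\colon\P^1\times B\to\ol X$. Then
$$\mu^*(K_{\ol X}+\ol\Delta)=K_{\P^1\times B}+a_0(\{0\}\times B)+a_\infty(\{\infty\}\times B).$$
For a klt pair we have $a_0,a_\infty<1$. This divisor then has negative degree on $\P^1$, so the pair is not Calabi--Yau.
\end{proof}

\section{Tiled pairs}\label{sec-tiled}

In this section, all pairs are complex klt Calabi--Yau pairs. The following definition lets us treat the three conclusions of Theorem \ref{thm-products} together.

\subsection{Definition and relation to the cone conjecture}

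\begin{definition}
A \emph{tile} of $X$ is a rational polyhedral cone, of any dimension, contained in the nef cone of some SQM of $X$. The pair $(X,\Delta)$ is \emph{tiled} if the $\PsAut(X,\Delta)$-translates of finitely many tiles cover a dense subset of $\Mov^\circ(X)$.
\end{definition}

By Corollary \ref{cor-loo}, the translates then cover $\Mov^\circ(X)$, and the movable cone conjecture holds.

\begin{lemma}\label{lem-tiled}
A pair $(X,\Delta)$ is tiled if and only if its SQMs form finitely many isomorphism classes of pairs and all satisfy the nef cone conjecture. In that case, the tiles can be chosen so that their translates cover $\Nef^+(X')$ for every SQM $X'$.
\end{lemma}

\begin{proof}
Suppose that the translates of finitely many tiles $\Pi_i\subset\Nef(X_i)$ cover $\Mov^\circ(X)$, and let $X'$ be an SQM. A rational ample class on $X'$ lies in some $\gamma\Pi_i$, and this forces $X'=\gamma X_i$. Hence there are finitely many orbits of SQMs. For each $i$ that occurs, the elements $\gamma$ with $X'=\gamma X_i$ form one coset $\Aut(X',\Delta)\gamma_i$. So the $\Aut(X',\Delta)$-translates of the cones $\gamma_i\Pi_i\subset\Nef(X')$ contain all rational ample classes, and Corollary \ref{cor-loo} gives the nef cone conjecture.

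Conversely, choose one SQM $X_i$ in each orbit, and a fundamental domain in each $\Nef^+(X_i)$. The translates of these tiles cover every $\Nef^+(X')$, and so a dense subset of $\Mov^\circ(X)$.
\end{proof}

\subsection{Products and contractions}

\begin{lemma}\label{lem-product}
If $(X_1,\Delta_1)$ and $(X_2,\Delta_2)$ are tiled and $h^1(\cO_{X_2})=0$, then their product is tiled.
\end{lemma}

\begin{proof}
Let $X_i'$ be an SQM of $X_i$ and let $W_i\to X_i'$ be a resolution. Since klt singularities are rational, $h^1(\cO_{W_2})=0$. Hence $\mathrm{Pic}(W_1\times W_2)=\mathrm{Pic}(W_1)\oplus\mathrm{Pic}(W_2)$ by \cite[Exercise III.12.6]{Har}. Pushing forward, every Weil divisor on $X_1'\times X_2'$ is linearly equivalent to a sum of pullbacks from the factors. Thus $X_1'\times X_2'$ is $\Q$-factorial, it is an SQM of $X_1\times X_2$, and $N^1(X_1\times X_2)=N^1(X_1)\oplus N^1(X_2)$. In particular, direct sums of tiles are tiles.

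A movable divisor restricts to a movable divisor on a general fibre of either projection, so $\Mov^\circ(X_1\times X_2)\subset\Mov^\circ(X_1)\oplus\Mov^\circ(X_2)$. The latter cone is covered by the translates of finitely many direct sums of tiles under $\PsAut(X_1,\Delta_1)\times\PsAut(X_2,\Delta_2)$.
\end{proof}

\begin{lemma}\label{lem-contraction}
Let $f\colon(X,\Delta)\to(Y,\Delta_Y)$ be a crepant birational morphism of pairs. If $(X,\Delta)$ is tiled, then so is $(Y,\Delta_Y)$.
\end{lemma}

\begin{proof}
Let $\cE$ be the set of prime divisors contracted by $f$. Let $H$ be an ample $\Q$-divisor on an SQM $Y'$ of $Y$, and let $D_H$ be its pullback under $X\dashrightarrow Y'$. As this map extracts no divisor, $D_H$ is big and movable, has the same section ring as $H$, and satisfies $f_*D_H=H$.

Choose finitely many tiles as in the last claim of Lemma \ref{lem-tiled}, and add all their faces. By Theorem \ref{thm-mmp}, each $D_H$ lies in the relative interior of a translate of one of these. Let $\mathcal T$ be the set of translates whose relative interior contains some $D_H$.

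Take $\tau\in\mathcal T$, with corresponding $H$ and $Y'$, and any SQM $X'$ with $\tau\subset\Nef(X')$. By Theorem \ref{thm-mmp}, the map $f'\colon X'\to Y'$ is a morphism, and $D_H=f'^*H$. A curve is contracted by $f'$ exactly when $D_H$ vanishes on it, that is, when all of $\tau$ does. This has two consequences.
\begin{enumerate}
\item[(i)] By the negativity lemma \cite[Lemma 3.39]{KM}, every $x\in\tau$ equals $f'^*f'_*x$. So $f_*\tau\subset\Nef(Y')$ is a tile of $Y$.
\item[(ii)] $\cE$ is the set of prime divisors of $X'$ covered by curves on which $\tau$ vanishes.
\end{enumerate}
Suppose that $\tau$ and $\gamma\tau$ both lie in $\mathcal T$, with $\gamma\in\PsAut(X,\Delta)$. Applying (ii) on $X'$ and on $\gamma X'$ gives $\gamma\cE=\cE$. So $\gamma$ induces a pseudo-automorphism of $(Y,\Delta_Y)$, which sends $f_*\tau$ to $f_*(\gamma\tau)$. The tiles $f_*\tau$ therefore lie in finitely many $\PsAut(Y,\Delta_Y)$-orbits. Their union contains every $H$, and these classes are dense in $\Mov^\circ(Y)$.
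\end{proof}

\section{Descent under finite quotients}

\subsection{Descent of convex cones}
Here is the central argument of the paper.

\begin{proposition}\label{prop-key}
Let $\Gamma$ and $G$ be subgroups of $\Aut(\cC,V_\Z)$, with $G$ finite, and let $\Pi\subset\ol\cC$ be a rational polyhedral cone. Then the slices $(\gamma\Pi)^G$, for $\gamma\in\Gamma$, that meet $\cC$ form finitely many orbits under $C_\Gamma(G)$.
\end{proposition}

\begin{proof}
By the Siegel property, the set $F$ of elements of $\Aut(\cC,V_\Z)$ that fix a point of $\Pi\cap\cC$ is finite. If $x\in(\gamma\Pi)^G\cap\cC$, then $\gamma^{-1}G\gamma$ fixes $\gamma^{-1}x\in\Pi\cap\cC$. So $\gamma$ defines a map
$$G\to F,\qquad g\mapsto\gamma^{-1}g\gamma.$$
There are only finitely many maps from $G$ to $F$. If $\gamma$ and $\gamma'$ define the same one, then $c=\gamma'\gamma^{-1}$ lies in $C_\Gamma(G)$, and $c\cdot(\gamma\Pi)^G=(\gamma'\Pi)^G$.
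\end{proof}

\subsection{Lifting the centralizer}
We use the notation of Section \ref{sec-setup}, and assume that $(\ol X,\ol\Delta)$ is klt Calabi--Yau or that $|G|$ is invertible in $k$. Let $(P,\cC)$ be either of
$$\big(\PsAut(\ol X,\ol\Delta),\,\Mov^\circ(\ol X)\big),\qquad\big(\Aut(\ol X,\ol\Delta),\,\Amp(\ol X)\big).$$
Let $\Gamma=P/K$ be the image of $P$ in $\GL(N^1(\ol X))$. Proposition \ref{prop-key} concerns the centralizer $\Gamma^\Theta$ of the image of $\Theta$, whereas the group known to act on $X/G$ is $P^\Theta$. We now compare the two.

\begin{lemma}\label{lem-lift}
If $\Gamma^\Theta$ is finitely generated, then the image of $P^\Theta$ has finite index in it.
\end{lemma}

\begin{proof}
By Chevalley's theorem and the structure theory of linear groups \cite{Mil}, the group $K^\circ$ has a canonical filtration. Its successive quotients are an abelian variety, a semisimple group with trivial centre, a finite group, a torus, and connected commutative unipotent groups. Its terms are stable under $\Theta$ and normal in $P$, by Lemma \ref{lem-kernel}. For a klt Calabi--Yau pair, only the abelian variety occurs.

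Thus $P\to\Gamma$ is a composite of $\Theta$-equivariant maps $Q\to Q/N$, where $N$ is one of these quotients or the finite group $K/K^\circ$. Finite index subgroups of finitely generated groups are finitely generated, so it suffices to prove the following for each such map: \emph{every finitely generated subgroup $\Lambda<(Q/N)^\Theta$ has a finite index subgroup contained in the image of $Q^\Theta$.}

For $q\in Q$ lying over $\Lambda$, consider the continuous cocycle $c_q\colon\Theta\to N$ given by $c_q(\theta)=q^{-1}\theta(q)$. Replacing $q$ by other elements of $qN$ gives exactly the cohomologous cocycles.

\smallskip
\emph{$N$ is finite.} The preimage $\tilde\Lambda$ of $\Lambda$ is finitely generated, so $\Theta$ acts on it through a finite group. There are thus finitely many cocycles $c_q$. Since $c_q=c_{q'}$ implies that $q'q^{-1}$ is invariant, $\tilde\Lambda^\Theta$ has finite index in $\tilde\Lambda$.

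\smallskip
\emph{$N$ is an abelian variety or a torus.} Lift generators of $\Lambda$ to $q_1,\dots,q_m$. The group $H^1(\Theta,N)$ is torsion, so some $n\geq 1$ kills the classes of all the $c_{q_i}$. Multiplication by $n$ is surjective on $N$, so these classes come from $H^1(\Theta,N[n])$. We may therefore choose the $q_i$ to be invariant in $Q/N[n]$. The previous case applies to the finite group $N[n]$ and the subgroup generated by the images of the $q_i$.

\smallskip
This completes the proof for klt Calabi--Yau pairs. In the last two cases, $|G|$ is invertible in $k$.

\smallskip
\emph{$N$ is connected, commutative and unipotent.} Since $k$ is perfect, $H^1(\Gal(\ol k/k),N)=0$ by \cite[III.2.1, Proposition 6]{Ser}. By restriction and corestriction, $|G|$ kills $H^1(\Theta,N)$. As multiplication by $|G|$ is bijective on $N$, this group vanishes, and all of $\Lambda$ lifts.

\smallskip
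\emph{$N$ is semisimple with trivial centre.} The group of algebraic outer automorphisms of $N$ is finite, so $N\times C_Q(N)$ has finite index in $Q$. Hence the $\Theta$-stable group $C_Q(N)$ maps isomorphically onto a finite index subgroup of $Q/N$, whose invariant elements all lift.
\end{proof}

\begin{corollary}\label{cor-slices}
Suppose that $P$ is of polyhedral type on $\cC$, and let $\Pi\subset\ol\cC$ be a rational polyhedral cone. Then the slices $(\gamma\Pi)^\Theta$, for $\gamma\in P$, that meet $\cC$ form finitely many orbits under $P^\Theta$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop-key} to a fundamental domain of $\Gamma$ and the finite image of $\Theta$. By Corollary \ref{cor-loo}, the image of $\Gamma^\Theta$ in $\GL(N^1(\ol X)^\Theta)$ is finitely generated. The kernel fixes a rational point of $\cC$, so it is finite by the Siegel property. Hence $\Gamma^\Theta$ is finitely generated. The claim now follows from Lemma \ref{lem-lift} and Proposition \ref{prop-key} applied to $\Pi$.
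\end{proof}

\subsection{Descent of tiled pairs}

\begin{proposition}\label{prop-quotient}
Let $(X,\Delta)$ be a tiled complex klt Calabi--Yau pair, and let $G<\Aut(X,\Delta)$ be finite. Then $(X/G,\Delta_G)$ is tiled.
\end{proposition}

\begin{proof}
The quotient pair is klt Calabi--Yau by \cite[Proposition 5.20]{KM}. By Lemma \ref{lem-slice} and Corollary \ref{cor-slices}, the cone $\Mov^\circ(X/G)$ is covered by slices $\tau^G$ of tiles of $X$, and these slices lie in finitely many $\PsAut(X/G,\Delta_G)$-orbits. It is enough to show that $\tau^G$ is a tile whenever it contains a rational class $H$ that is ample on an SQM $Y'$ of $X/G$, since such classes are dense.

Say $\tau\subset\Nef(X')$. The normalization $Z$ of $Y'$ in $\C(X)$ is isomorphic to $X$ in codimension one, and $p^*H$ is ample on $Z$. By Theorem \ref{thm-mmp}, the map $X'\dashrightarrow Z$ is a morphism. The surjective morphism $X'\to Z\to Y'$ induces $p^*$ on divisors, and a class is nef if its pullback under a surjective morphism is nef. Hence $\tau^G\subset\Nef(Y')$.
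\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
The cone $\cC^G$ is open in $V^G$, and non-empty by averaging. If $\Pi$ is a fundamental domain for $\Gamma$, the slices $(\gamma\Pi)^G$ that meet $\cC$ cover $\cC^G$. They are rational polyhedral cones in its closure. Apply Proposition \ref{prop-key} and Corollary \ref{cor-loo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply Corollary \ref{cor-slices} to a fundamental domain. It shows that $\cC^\Theta$ is covered by the $P^\Theta$-translates of finitely many rational polyhedral cones in its closure. By Lemma \ref{lem-slice}, the cone $\cC^\Theta$ is $\Mov^\circ(X/G)$, respectively $\Amp(X/G)$, and $P^\Theta$ acts on it through $\PsAut(X/G,\Delta_G)$, respectively $\Aut(X/G,\Delta_G)$. Corollary \ref{cor-loo} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-products}]
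The factors of $X$ are $\Q$-factorial because $X$ is. We check that each is tiled.

For an abelian variety \cite[Theorem 0.1]{PS}, and for a klt Calabi--Yau surface pair \cite[Theorem 4.1]{Tot}, the automorphism group has a rational polyhedral fundamental domain on the effective nef cone. In both cases $\Mov=\Nef$, so the translates of this one tile cover $\Mov^\circ$. This settles $A$, the $(S_j,\Delta_j)$, and the $Y_i$ of dimension two.

Suppose that $b_2(Y_i)\ge5$, and let $\hat Y_i\to Y_i$ be a $\Q$-factorial terminalization \cite[Corollary 1.4.3]{BCHM}. All SQMs of $\hat Y_i$ are projective primitive symplectic varieties with $\Q$-factorial terminal singularities. They have $b_2\ge5$, since their Picard number $\rho$ is at least $\rho(Y_i)$, and $b_2-\rho$ is a birational invariant of projective varieties with rational singularities. By \cite[Theorem 1.2 and Corollary 1.4]{LMP}, such varieties satisfy the nef cone conjecture and have finitely many minimal models up to isomorphism. So $\hat Y_i$ is tiled by Lemma \ref{lem-tiled}, and $Y_i$ is tiled by Lemma \ref{lem-contraction}.

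All factors other than $A$ have $h^1(\cO)=0$, so $(X,\Delta)$ is tiled by Lemma \ref{lem-product}. By Proposition \ref{prop-quotient}, so is $(X/G,\Delta_G)$. Corollary \ref{cor-loo} and Lemma \ref{lem-tiled} give the three conclusions.
\end{proof}

\section{An example}

This section is not used in the proofs above. It shows that the first assumption of Theorem \ref{thm-main} cannot be dropped, even for well-clipped cones.

\begin{example}\label{example}
Let $k$ be algebraically closed of characteristic $\ell\ge5$, and not algebraic over $\mathbb F_\ell$. We construct a smooth rational fivefold $X$ and a group $G\simeq\Z/\ell\Z$ such that $(X,0)$ satisfies the hypotheses of \cite[Theorem 1.6]{Gac}, while the movable cone conjecture fails for the quotient pair.

\medskip
\emph{A surface.} Identify the smooth locus of a nodal plane cubic with $k^*$, taking a flex as origin. Choose multiplicatively independent $t_1,\dots,t_8$ and set $t_9=(t_1\cdots t_8)^{-1}$. The blow-up $S$ of these nine points is an elliptic surface. The strict transform $D$ of the cubic is a fibre, with node $y$. The restriction map $D^\perp/\Z D\to\mathrm{Pic}^0(D)$ is injective. So all fibres are irreducible, and the Mordell--Weil group $M\simeq\Z^8$ acts on $D\setminus\{y\}\simeq k^*$ through an injective character $\chi$.

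The negative curves on $S$ are the sections of the fibration. They are $(-1)$-curves, they avoid $y$, they are permuted transitively by $M$, and together with $D$ they span the Mori cone. Contracting one of them, say $C$, gives a del Pezzo surface of degree one. This surface has a finite automorphism group and the rational polyhedral nef cone $\Nef(S)\cap C^\perp$. Hence $M$ has finite index in $\Aut(S)$, and all proper faces of the non-polyhedral cone $\Nef(S)$ are polyhedral. If $x$ is a rational ample class and $C$ minimizes $x\cdot C$, then $x-(x\cdot C)D\in\Nef(S)\cap C^\perp$. So $M$ is of polyhedral type on $\Amp(S)$.

\medskip
\emph{A vector bundle.} Let $u,v$ be formal equations of the branches of $D$ at $y$, ordered so that $M$ acts on $du$ and $dv$ at $y$ by $\chi$ and $\chi^{-1}$. The ideal $I=(u^2,v)\subset\cO_S$ is $M$-stable. Since $h^1(\cO_S)=h^2(\cO_S)=0$, we have
$$\mathrm{Ext}^1(I,\cO_S)=H^0\big(\det(I/I^2)^\vee\big).$$
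This is a free $\cO_S/I$-module of rank one. The group $M$ acts trivially on its socle and by $\chi^{-1}$ on the quotient, so some generator is an eigenvector with character $\chi^{-1}$. By the Serre construction, it defines an extension
$$0\to\cO_S\to E\to I\to0$$
with $E$ locally free of trivial determinant.

Let $n$ be the composite $E\to I\subset\cO_S\to E$. Then $n^2=0$, and $\mathrm{End}(E)=k\oplus kn$ because $h^0(E^\vee)=h^0(E)=1$. Every $g\in M$ lifts to $E$, acting naturally on $I$ and with a factor $\chi(g)^{\pm1}$ on $\cO_S$. This lift conjugates $n$ to $\chi(g)^{\pm1}n$. We set
$$\pi\colon X=\P(E\oplus E)\to S,\qquad \xi=c_1(\cO_X(1)),\qquad G=\langle 1+n\rangle,$$
where $n$ acts diagonally.

\medskip
\emph{The movable cone.} The two sections of $E\oplus E$ show that $\xi$ is movable. Conversely, suppose that $|m\xi+\pi^*L|$ is non-empty and has no fixed component, so that $m\ge0$. Away from $y$, the bundle $\mathrm{Sym}^m(E\oplus E)$ is an iterated extension of trivial line bundles. It follows that $L$ is effective, and that so is $L|_C$ for each $(-1)$-curve $C$. Thus $L$ is nef, and
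$$\Mov(X)=\Nef(S)\oplus\R_{\ge0}\,\xi.$$
The lifts of $M$ show that $(X,0)$ satisfies the movable cone conjecture.

A pseudo-automorphism $\phi$ of $X$ preserves $\Nef(S)$, the only non-polyhedral proper face of $\Mov(X)$. So it lies over some $g\in\Aut(S)$. It fixes $K_X=\pi^*K_S-4\xi$, hence $\xi$, and is therefore induced by a lift of $g$ to $\pi_*\cO_X(1)=E\oplus E$. In particular, $\PsAut(X)$ preserves the self-dual homogeneous cone $\mathcal H\oplus\R_{>0}\,\xi$, where $\mathcal H$ is the positive cone of $S$. Inside it, $\Mov^\circ(X)$ is cut out by the $(-1)$-curves. These define integral reflections and meet one another non-negatively, so $\Mov(X)$ is well-clipped in the sense of \cite[Definition 1.5]{Gac}.

\medskip
\emph{The quotient.} The group $G$ acts freely outside a closed subset of codimension two, so $\Delta_G=0$. As $X$ is smooth and rational, its open subsets with complement of codimension at least two are simply connected, by purity. Hence every pseudo-automorphism of $X/G$ lifts to some $\phi\in\PsAut(X)$ normalizing $G$.

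Suppose that such a $\phi$ lies over $g\in M$. Since $1+n$ is central in $\Aut(E\oplus E)=\GL_2(k[n])$, the map $\phi$ conjugates it to $1+\chi(g)^{\pm1}n$. This forces $\chi(g)\in\mathbb F_\ell$, so $g=1$. The normalizer of $G$ thus has finite image in $\Aut(S)$, and $\PsAut(X/G)$ acts on $N^1(X/G)=N^1(X)$ through a finite group. But $\Mov(X/G)=\Mov(X)$ is not polyhedral, so the movable cone conjecture fails for $(X/G,0)$.
\end{example}

\end{document}
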